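# Pure spinor superstring in spinor moving frame variables: measure, anomalies and BRST cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We complete the reformulation of the D=10 pure spinor superstring in spinor moving frame variables begun by Bandos. The constraint on the fermionic spinor $r_\alpha$ is solved irreducibly, and all three factors of the non-minimal measure are derived as monomials. The worldsheet model conjectured by Bandos turns out to be anomalous: it has $c=8$ and no Lorentz current algebra. It has a unique minimal completion by fermionic ghosts, which adds four pairs. We prove that the completed model has $c=0$, the correct Lorentz level, and the BRST cohomology of the pure spinor superstring at every mass level. We also factorize the D=11 pure spinor measure. The corresponding chiral model has a Lorentz anomaly, and one fermionic doublet cancels both this anomaly and the central charge.

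## 1. Introduction

The pure spinor formalism [2] quantizes the superstring with manifest super-Poincaré symmetry, and its non-minimal version [3] is a standard tool for loop amplitudes. Its ghosts obey reducible constraints, which obscure the structure of the path integral.

Starting from the solution of the pure spinor constraint found in [4], Bandos [1] expressed the two bosonic factors of the measure through Cartan forms. His solution for $r_\alpha$ was infinitely reducible, like the $SO(8)$ parametrization of [5], so the fermionic factor could only be guessed. He also proposed an action and a BRST charge in irreducible variables, and left their anomalies and cohomology open. We have not found these questions answered in later work, where moving frames have been applied, for instance, to superamplitudes and superparticles [6,7].

In this paper we obtain the following results.

1. All three measure factors are monomials in irreducible variables, Eqs. (4.1)–(4.3).
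2. The model of [1] is anomalous. Lorentz invariance requires at least four more fermionic pairs of weights $(1,0)$, and it determines these four uniquely.
3. The completed model exists globally as a quantum theory, with the real moving frames of [1]. It is equivalent to the pure spinor superstring at all mass levels, in the sense stated in Sec. 6.
4. The measure formula extends to D=11, where the same anomaly analysis leads to a chiral model with $c=0$.

Our tools are Nekrasov's description of pure spinors as a curved $\beta\gamma$ system [8], the Čech description of the state space [9,10], the chiral de Rham complex [11], and $\beta\gamma$ systems on groups and cosets [12]. An $SU(4)$ basis similar to that of Sec. 3.2 was used for amplitudes in [6].

Sec. 2 collects what we need about the pure spinor formalism. Secs. 3 and 4 treat the variables and the measure. The anomalies are computed and cancelled in Sec. 5, and the equivalence is proved in Sec. 6. Sec. 7 deals with D=11, and Sec. 8 with what remains open.

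## 2. The pure spinor measure and state space

Let $\mathcal P$ be the 11-dimensional complex manifold of nonzero solutions of $\lambda\sigma^a\lambda=0$. The non-minimal formalism adds a boson $\bar\lambda_\alpha$ and a fermion $r_\alpha$ with
$$\bar\lambda\tilde\sigma^a\bar\lambda=0,\qquad \bar\lambda\tilde\sigma^a r=0,\qquad \ell:=\lambda\bar\lambda\neq0. \tag{2.1}$$
Put $\mathcal T_{\alpha_1\dots\alpha_5}=(\lambda\sigma^a)_{[\alpha_1}(\lambda\sigma^b)_{\alpha_2}(\lambda\sigma^c)_{\alpha_3}(\sigma_{abc})_{\alpha_4\alpha_5]}$, and build $\bar{\mathcal T}$ from $\bar\lambda$ in the same way. With all indices contracted by the 16-index $\epsilon$ symbol, the measure factors of [3] are
$$d^{11}\lambda=\ell^{-3}\epsilon\,\bar{\mathcal T}(d\lambda)^{11},\qquad d^{11}\bar\lambda=\ell^{-3}\epsilon\,\mathcal T(d\bar\lambda)^{11},\qquad d^{11}r=\epsilon\,\bar{\mathcal T}(\partial/\partial r)^{11}. \tag{2.2}$$
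They are nonvanishing volume elements on the respective constraint spaces. (In [1] the last one is quoted with an extra factor $\ell^{-3}$.)

We use the following facts about the quantum theory [8]. On a patch of $\mathcal P$ with coordinates $y^m$, the ghost operator algebra $\mathcal D$ is that of 11 free pairs $(\beta_m,y^m)$, with coefficient functions holomorphic in $y$. The patches are glued by substitutions
$$y'=y'(y),\qquad \beta'_m=\;:\!\frac{\partial y^n}{\partial y'^m}\beta_n\!:+\,B_{mn}(y)\,\partial y^n, \tag{2.3}$$
which obey the cocycle condition. There is a global stress tensor $\beta_m\partial y^m+\partial^2f(y)$ with $c=22$. There are also global primary Lorentz currents $N_\xi$ of level $-3$, and a ghost number current. The matter fields $(x,\theta,p)$ have $c=10-32=-22$.

States are Čech cochains on $\mathcal P$ with values in $\mathcal D$ tensored with a matter Fock space [9,10]. The BRST operator is $\check\delta+Q_1$, where
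$$Q_1=\oint\lambda^\alpha d_\alpha$$
and $d_\alpha$ is the Green–Schwarz constraint.

Without a restriction on the degree the cohomology is trivial, because $\{Q_1,\theta^1/\lambda^1\}=1$ wherever $\lambda^1\ne0$. We define the *truncation at degree $j$* to consist of all cochains of degree less than $j$ and the $\check\delta$-closed cochains of degree $j$. The case $j=0$ gives the globally defined operators. The case $j=3$, which contains the $b$ ghost, is the choice advocated in [10]. Our results hold for every $j$.

## 3. Irreducible solution of the constraints by spinor moving frames

### 3.1. The bosonic variables

We follow the conventions of [1]. A spinor moving frame is a matrix $(v_q^{-\alpha},v_{\dot q}^{+\alpha})\in Spin(1,9)$, with inverse $(v_{\alpha q}^+,v_{\alpha\dot q}^-)$. It defines two null vectors by
$$v_q^-\sigma^av_p^-=\delta_{qp}u^{=a},\qquad v_q^+\tilde\sigma^av_p^+=\delta_{qp}u^{\#a}.$$
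The $SO(1,1)\times Spin(8)$ covariant differentials are
$$Dv_q^{-\alpha}=-\tfrac12\Omega^{=i}\gamma^i_{q\dot q}v_{\dot q}^{+\alpha},\quad Dv_{\dot q}^{+\alpha}=-\tfrac12\Omega^{\#i}v_q^{-\alpha}\gamma^i_{q\dot q},\quad Dv_{\alpha q}^+=\tfrac12\Omega^{\#i}\gamma^i_{q\dot q}v_{\alpha\dot q}^-. \tag{3.1}$$
The pure spinors are written as
$$\lambda^\alpha=\Lambda_q^+v_q^{-\alpha},\qquad \bar\lambda_\alpha=\ell\,\Lambda_q^-v_{\alpha q}^+,\qquad \Lambda^\pm\Lambda^\pm=0,\qquad\Lambda^+\Lambda^-=1. \tag{3.2}$$
Complete $\Lambda^\pm$ to an oriented basis by six orthonormal vectors $\Lambda^I$ orthogonal to both. The remaining Cartan forms are defined by $D\Lambda^\pm=\pm\Lambda^\pm\Xi^0-\Lambda^I\Xi^{\pm I}$. Then
$$\begin{aligned}
d\lambda&=(\Lambda_q^+\Xi^0-\Lambda_q^I\Xi^{+I})\,v_q^--\tfrac12\Omega^{=i}(\Lambda^+\gamma^i)_{\dot q}\,v_{\dot q}^+,\\
d\bar\lambda&=[(d\ell-\ell\,\Xi^0)\Lambda_q^--\ell\Lambda_q^I\Xi^{-I}]\,v_q^++\tfrac12\ell\,\Omega^{\#i}(\Lambda^-\gamma^i)_{\dot q}\,v_{\dot q}^-.
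\end{aligned}\tag{3.3}$$

Let $M_{\mathbb R}$ be the space of $(v,\Lambda^\pm,\ln\ell)$ modulo $SO(1,1)\times Spin(8)$. We take $\ln\ell$ as a coordinate; this is natural because $\ell>0$ on the integration cycle.

*Eq. (3.2) identifies $M_{\mathbb R}$ with the whole space of $(\lambda,\bar\lambda,\ln\ell)$.* To see this, write $\lambda=a+ib$ with $a,b$ real. Purity gives $a\sigma^ca=b\sigma^cb=:u^c\neq0$. By the D=10 Fierz identity, $u$ is null and $u\cdot\sigma$ annihilates $a$ and $b$. Its kernel is spanned by the $v_q^-$ of a frame with $u^=\propto u$, so $\lambda$ has the form (3.2). Conversely, (3.2) gives $\lambda\sigma^c\lambda^*=|\Lambda^+|^2u^{=c}$, so the ray of $u^=$ is a smooth function of $\lambda$.

In the same way $\bar\lambda$ determines the ray of $u^\#$. If the two rays coincided, $\bar\lambda$ would lie in the image of $u^=\!\cdot\sigma$ and $\ell$ would vanish. Finally, two distinct null rays fix the frame up to the gauge group.

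Consequently $M_{\mathbb R}$ is fibred in two ways.

* The projection $\pi:M_{\mathbb R}\to\mathcal P$ is a locally trivial bundle with fibre $\mathbb C^{11}$, since the pure spinors $\bar\lambda$ with $\lambda\bar\lambda=1$ form a cell $\mathbb C^{10}$.
* The projection to the space of frames $Z=Spin(1,9)/[SO(1,1)\times Spin(8)]$ has as its fibre the 14-dimensional Stein manifold of $(\Lambda^\pm,\ln\ell)$.

Allowing frames in $G=Spin(10,\mathbb C)$ embeds $M_{\mathbb R}$ in a complex manifold $M=G/H\times\mathbb C$ of dimension $16+14=30$. The forms $\Omega^{=i},\Omega^{\#i},\Xi^{\pm I},\Xi^0,d\ell$ are a coframe on $M$, and $\pi$ extends to a holomorphic submersion $M\to\mathcal P$.

### 3.2. The fermionic spinor $r_\alpha$

Let $W^\pm$ be the space of vectors $a^i$ with $a^i\Lambda^\pm\gamma^i=0$. Multiplying by $a^j\tilde\gamma^j$ shows that all such vectors are null. Since $\Lambda^\pm\gamma^i\tilde\gamma^j\Lambda^\pm=0$, the $8\times8$ matrix $(\Lambda^\pm\gamma^i)_{\dot q}$ has rank at most 4, so $\dim W^\pm\ge4$. The identity
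$$\Lambda^+(\gamma^i\tilde\gamma^j+\gamma^j\tilde\gamma^i)\Lambda^-=2\delta^{ij}$$
gives $W^+\cap W^-=0$. Thus $W^\pm$ are complementary null 4-planes.

Choose dual bases $e_A^i$ of $W^+$ and $e^{iA}$ of $W^-$, with $A=1,\dots,4$. By Cartan's description of pure spinors, $W^+$ is the plane of the simple 4-vector $\Lambda^+\gamma^{ijkl}\Lambda^+$. We can therefore impose
$$\epsilon^{ABCD}e_A^ie_B^je_C^ke_D^l=\Lambda^+\gamma^{ijkl}\Lambda^+, \tag{3.4}$$
which leaves an $SL(4,\mathbb C)$ freedom. For any vector we write $a_A=a^ie_A^i$ and $a^A=a^ie^{iA}$.

Now $a^i\Lambda^+\gamma^i$ is an injective function of the four $a_A$, and $a^i\Lambda^-\gamma^i$ is an injective function of the four $a^A$. Hence the independent components of (3.3) are
$$d\lambda:\ (\Xi^0,\ \Xi^{+I},\ \Omega^=_A),\qquad\quad d\bar\lambda:\ (d\ell-\ell\,\Xi^0,\ \Xi^{-I},\ \Omega^{\#A}). \tag{3.5}$$
The constraint on $r$ is the one obeyed by $d\bar\lambda$. Its general solution is therefore
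$$r_\alpha=(r^0\Lambda_q^--\ell\,r^{-I}\Lambda_q^I)\,v_{\alpha q}^++\tfrac12\ell\,r^{\#A}e_A^i(\Lambda^-\gamma^i)_{\dot q}\,v_{\alpha\dot q}^-. \tag{3.6}$$
The $1+6+4$ parameters are unconstrained and uniquely determined by $r_\alpha$. No tower of reducible symmetries appears.

## 4. The path integral measure in terms of Cartan forms

### 4.1. The three measure factors

Up to nonzero numerical constants,
$$\boxed{\,d^{11}\lambda=\Xi^0\wedge\Xi^{+1}\wedge\dots\wedge\Xi^{+6}\wedge\Omega^=_1\wedge\dots\wedge\Omega^=_4\,} \tag{4.1}$$
$$\boxed{\,d^{11}\bar\lambda=\ell^7(d\ell-\ell\,\Xi^0)\wedge\Xi^{-1}\wedge\dots\wedge\Xi^{-6}\wedge\Omega^{\#1}\wedge\dots\wedge\Omega^{\#4}\,} \tag{4.2}$$
$$\boxed{\,d^{11}r=\ell^{-7}\frac{\partial}{\partial r^0}\prod_{I=1}^6\frac{\partial}{\partial r^{-I}}\prod_{A=1}^4\frac{\partial}{\partial r^{\#A}}\,} \tag{4.3}$$

Indeed, by (3.5) and (3.6), each left-hand side equals the right-hand side times a nonvanishing function. The right-hand sides are gauge invariant. Only the $SO(1,1)$ weight needs checking: by (3.4) it is $6+2-8=0$ in (4.1), and the other two counts differ at most by a sign.

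Both sides are $G$-invariant, and $G$ is transitive at fixed $\ell$. So the three functions depend only on $\ell$. Finally, rescale $(\bar\lambda,r)\to t(\bar\lambda,r)$, which rescales only $\ell$ and $r^0$. Both sides of the three equations have degrees $0$, $8$ and $-8$ respectively. The functions are therefore constant.

Define $d^7\Lambda^+$ by $d(\Lambda^+\Lambda^+)\wedge d^7\Lambda^+=D\Lambda_1^+\wedge\dots\wedge D\Lambda_8^+$. On the null cone it is proportional to $\Xi^0\wedge\Xi^{+1}\wedge\dots\wedge\Xi^{+6}$, so (4.1) reads
$$d^{11}\lambda\;\propto\;d^7\Lambda^+\wedge(\Lambda^+\gamma^{ijkl}\Lambda^+)\,\Omega^{=i}\wedge\Omega^{=j}\wedge\Omega^{=k}\wedge\Omega^{=l}. \tag{4.4}$$
Thus the tensor $M^{++ijkl}(\Lambda^\pm)$ of [1], a polynomial of degree eight, can be replaced by a bilinear that does not involve $\Lambda^-$. Eq. (4.2) corrects the power $\ell^6$ of [1]. Eq. (4.3) proves the form of $d^{11}r$ guessed there and supplies its dependence on $\ell$. In the presence of $d^{11}\lambda$, the product of (4.2) and (4.3) amounts to the substitution $r\to d\bar\lambda$.

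### 4.2. The integration cycle

For a future unit timelike vector $n$, let $\Gamma_n$ be the cycle $\bar\lambda=(n\cdot\sigma)\lambda^*$, on which $\ell>0$. We may cut it off to $\varepsilon\le\ell\le R$. The integrand is a holomorphic top form in $(\lambda,\bar\lambda)$, so it is closed and restricts to zero on $\ell=\mathrm{const}$. By Stokes' theorem the integral does not depend on $n$.

In the rest frame of $n$ we can take $v\in Spin(9)$ and $\ell\Lambda^-=\Lambda^{+*}$. Then (3.3) gives
$$|d\lambda|^2=|D\Lambda^+|^2+\tfrac14\ell\,\Omega^{=i}\Omega^{=i},$$
where $\Omega^{=i}$ is a vielbein of the unit sphere $S^8$. Normalize $d^{11}\lambda$ to unit length at $\ell=1$. Since it has degree 8, the measure is $\ell^{-3}$ times the induced volume. The quadric cone has volume $2\pi^7\ell^7/7!$ inside $|\Lambda^+|^2\le\ell$. Hence
$$\int_{\Gamma_n}|d^{11}\lambda|^2\,\ell^se^{-\ell}=\frac{\mathrm{Vol}(S^8)}{2^8}\,\frac{2\pi^7}{6!}\,\Gamma(8+s)=\frac{\pi^{11}}{60}\,\frac{\Gamma(8+s)}{7!}. \tag{4.5}$$
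This reproduces the factor $1/60$ that follows from Gomez's computation [13], and serves as a check.

## 5. A problem with anomalies and its minimal solution

The ghost action proposed in [1] is
$$\begin{aligned}
S_0={}&-\int\Big(\Omega_{\bar z}^{\#i}\mathbb D^{=i}+\Omega_{\bar z}^{=i}\mathbb D^{\#i}+\Xi_{\bar z}^{-I}\mathbb D^{+I}+\Xi_{\bar z}^{+I}\mathbb D^{-I}+\Xi_{\bar z}^0\mathbb D^0+(\bar\partial\ell-\ell\,\Xi_{\bar z}^0)\bar w\Big)\\
&+\int\Big(s^0\bar\partial r^0+s^{+I}D_{\bar z}r^{-I}+s^{=i}D_{\bar z}r^{\#i}\Big).
\end{aligned}\tag{5.1}$$
Here all eight $r^{\#i}$ are kept. We have written the fermionic terms with covariant derivatives; the connections can be absorbed locally into the momenta.

Each of the 30 coframe forms has its own momentum. In local coordinates, (5.1) therefore consists of 30 bosonic and 15 fermionic free pairs of weights $(1,0)$. A bosonic pair contributes 2 to the central charge whether its coordinate is real or holomorphic, and a fermionic pair contributes $-2$. Including matter,
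$$c=-22+2(30-15)=8. \tag{5.2}$$
Counting every complex variable as two real ones does not help: it gives $c=-22+2(44-22)=22$.

### 5.1. Anomalies at a fixed point

Consider any system of bosonic pairs $(\beta_M,y^M)$ and fermionic pairs $(s_K,\psi^K)$ of weights $(1,0)$, where $\psi$ lies in a vector bundle on which the Lorentz algebra acts. Our convention is that momenta act as derivatives, so that $\beta(z)y(0)\sim1/z$ and $s(z)\psi(0)\sim1/z$. The stress tensor is $\beta_M\partial y^M+\partial\psi^Ks_K$, up to an improvement term $\partial(a_M(y)\partial y^M)$.

A current implementing the generator $\xi$ must have the form
$$N_\xi=\;:\!\xi^M(y)\beta_M\!:+:\!(A_\xi(y)\psi)^Ks_K\!:+\ (\text{terms without momenta}).$$
The last terms include all ordering ambiguities. By Wick's theorem, at $\psi=0$ the double pole of $N_\xi N_\xi$ and the triple pole of $TN_\xi$ are
$$-\partial_M\xi^N\partial_N\xi^M+\mathrm{tr}A_\xi^2+\dots,\qquad\quad \partial_M\xi^M-\mathrm{tr}A_\xi+\dots$$
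Every omitted term contains an undifferentiated $\xi^M$.

Now fix a point of the target, and take $\xi$ in its stabilizer in the complexified Lorentz algebra. The omitted terms vanish at that point. The matrices $\partial_M\xi^N$ and $A_\xi$ become the actions of $\xi$ on the tangent space $V$ and on the fermionic fibre $F$. So primary currents of level $k$ can exist, even locally, only if
$$k\,(\xi,\xi)=\mathrm{tr}_F\,\xi^2-\mathrm{tr}_V\,\xi^2,\qquad \mathrm{tr}_F\,\xi=\mathrm{tr}_V\,\xi \tag{5.3}$$
for all such $\xi$. Here $(\xi,\xi)$ is half the trace of $\xi^2$ in the vector representation.

### 5.2. Four missing fermions

The pair $(\lambda,\bar\lambda)$ has stabilizer $SL(5)$. It splits $\mathbb C^{10}=E\oplus E^*$, where $E$ annihilates $\lambda$ and $E^*$ annihilates $\bar\lambda$. A point of $M$ specifies in addition the non-orthogonal lines of $u^=\in E$ and $u^\#\in E^*$. Hence $H=GL(4)$.

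Let $Y$ be the central generator acting on $E$ as $\mathrm{diag}(1,1,1,1,-4)$, with $u^=$ as the last basis vector. Then $(Y,Y)=20$. From $so(10)=gl(E)\oplus\wedge^2E\oplus\wedge^2E^*$ we get
$$V=2\times\mathbf1_0+\mathbf6_2+\mathbf6_{-2}+\mathbf4_{-3}+\bar{\mathbf4}_3+\mathbf4_5+\bar{\mathbf4}_{-5},$$
where the subscripts are the charges under $Y$.

The fermions of (5.1) correspond to the directions dual to $d\ell$, $\Xi^{-I}$ and $\Omega^{\#i}$. These are the directions that preserve both $\lambda$ and the line of $u^=$. Thus
$$F_0=\mathbf1_0+\mathbf6_2+\mathbf4_{-3}+\bar{\mathbf4}_{-5},\qquad V-F_0=\mathbf1_0+\mathbf6_{-2}+\bar{\mathbf4}_3+\mathbf4_5. \tag{5.4}$$
The first condition in (5.3) gives
$$k=-(2+1+1)=-4\ \text{ on } sl(4),\qquad k=-\frac{24+36+100}{20}=-8\ \text{ on } Y.$$
*Hence no ordering prescription gives the model (5.1) a Lorentz current algebra.* The second condition fails too, since $\mathrm{tr}_{V-F_0}Y=20$.

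Let us add $\nu$ fermionic pairs of weights $(1,0)$ in a holomorphic representation $F'$ of $H$. Let $q_1,\dots,q_\nu\in\mathbb Z$ be their charges, and let $\kappa$ be the $sl(4)$ index of $F'$, normalized to 1 for $\mathbf4$. Conditions (5.3) become
$$k=\kappa-4,\qquad\sum q_i^2=20(4+\kappa),\qquad\sum q_i=20.$$
The Cauchy–Schwarz inequality gives $\nu(4+\kappa)\ge20$. For $\nu\le4$ one has $\kappa\le1$, which forces $\nu=4$, $\kappa=1$ and all $q_i=5$. Of $\mathbf4_5$ and $\bar{\mathbf4}_5$, only the first is a representation of $GL(4)$. We conclude:

*At least four additional pairs are needed. With exactly four, necessarily $F'=\mathbf4_5$ and $k=-3$, and then $c=8-2\cdot4=0$.*

Neither the value of the level nor the vanishing of $c$ was assumed.

### 5.3. The completed action and BRST charge

The representation $\mathbf4_5$ describes the motions of $u^=$ inside $E$. These are the directions $\Omega^{=A}$, which are absent from $d\lambda$. We call the new fermions $\rho^A$, call their momenta $\varsigma_A$, and put $\rho^i=\rho^Ae_A^i$. The action is
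$$S=S_{\rm matter}+S_0+\int\varsigma_AD_{\bar z}\rho^A. \tag{5.5}$$

By (3.5), the 19 fermions now match a coframe along the fibres of $\pi:M\to\mathcal P$:
$$(r^0,\ r^{-I},\ r^{\#i},\ \rho^A)\ \longleftrightarrow\ (d\ell,\ \Xi^{-I},\ \Omega^{\#i},\ \Omega^{=A})\quad \text{modulo } d\lambda. \tag{5.6}$$
We let $Q_0$ generate the exterior derivative along these fibres, and denote its covariant version by $\delta$. Then $\delta v$ is given by (3.1) with $(\Omega^{=i},\Omega^{\#i})\to(\rho^i,r^{\#i})$, and
$$\delta\Lambda^+=0,\qquad\delta e_A=0,\qquad\delta\Lambda^-=-\Lambda^Ir^{-I},\qquad\delta\ell=r^0.$$
In particular $\delta\lambda=0$, and $\delta\bar\lambda$ is the spinor (3.6).

The Maurer–Cartan equations $D\Omega^{=i}=D\Omega^{\#i}=0$ give $\delta\rho^A=\delta r^{\#i}=0$. From (3.1),
$$\delta^2v_q^-=-\tfrac14\rho^ir^{\#j}(\gamma^i\tilde\gamma^j)_{qp}v_p^-.$$
This is a gauge transformation, so it acts in the same way on $\Lambda_q^-$. Hence $\delta r^{-I}=\frac14\rho^ir^{\#j}\Lambda^I\gamma^{ij}\Lambda^-$. The full charge $Q=Q_1+Q_0$ is
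$$\boxed{\,Q=\oint\Big(\Lambda_q^+v_q^{-\alpha}d_\alpha+r^0\bar w+r^{-I}\mathbb D^{+I}+r^{\#i}\mathbb D^{=i}+\rho^i\mathbb D^{\#i}+\tfrac14\rho^ir^{\#j}(\Lambda^I\gamma^{ij}\Lambda^-)s^{+I}\Big)\,} \tag{5.7}$$
The first four terms are those of [1]. All the fermions are unconstrained, and the gauge group acts freely, so there are no reducible symmetries.

## 6. Equivalence with the pure spinor superstring

Wave functions will be smooth in the real frame variables and holomorphic in $\Lambda^\pm$ and $\ln\ell$. Let $\mathcal C$ be the sheaf of such functions on $M_{\mathbb R}$. It contains the restrictions of holomorphic functions on $M$, and holomorphic vector fields on $M$ act on it. We work at one conformal weight at a time. The *degree* of an operator is the number of fermions (5.6) minus the number of their momenta.

**Theorem.** *The model (5.5), (5.7) has a global quantization with the following properties.*

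*(a) $Q^2=0$, the total central charge vanishes, and the ghost Lorentz currents are primary and have level $-3$.*

*(b) The $Q_0$-cohomology of the globally defined ghost operators is isomorphic to the Čech cohomology $H^\bullet(\mathcal P,\mathcal D)$. The isomorphism preserves degrees, operator products, the stress tensor and the Lorentz currents.*

*(c) For every $j\geq0$, every momentum and every mass level, the $Q$-cohomology truncated at degree $j$ is isomorphic to the pure spinor cohomology truncated at degree $j$.*

The truncation in (c) is defined as in Sec. 2, with $Q_0$ in place of $\check\delta$.

### 6.1. Local cohomology

Choose holomorphic coordinates $(y^m,t^K)$ on a patch of $M$, where $y^m$ are pulled back from $\mathcal P$ and $K=1,\dots,19$. By (5.6) we can trade the fermions for $\psi^K\leftrightarrow dt^K$.

Let $\mathcal A_{y,t}$ be the algebra of free pairs $(\beta_m,y^m)$, $(\omega_K,t^K)$ and $(s_K,\psi^K)$, with coefficients in $\mathcal C$. We define the ordering in (5.7), and the ghost stress tensor, by
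$$Q_0=\oint\psi^K\omega_K,\qquad T=T_{\mathcal D}+\omega_K\partial t^K+\partial\psi^Ks_K=T_{\mathcal D}+Q_0(s_K\partial t^K). \tag{6.1}$$
Since $\lambda$ depends only on $y$, we have $Q^2=0$. The total central charge is $-22+22+38-38=0$.

The nonzero modes of $(t,\omega,\psi,s)$ form quartets and do not contribute to the $Q_0$-cohomology. The modes of $(\beta,y)$ are spectators. It remains to study $\psi^K\partial/\partial t^K$ acting on $\mathcal C[\psi]$.

Let $\zeta$ denote 14 holomorphic coordinates for $(\Lambda^\pm,\ln\ell)$. The closed forms $dy,dt,d\bar\zeta$ are a complex coframe on the 44-dimensional real manifold $M_{\mathbb R}$. We compute the local cohomology of smooth forms modulo $dy^m$ in two ways.

* In this coframe the differential is $dt^K\partial_K+\bar\partial_\zeta$. The Dolbeault lemma in $\zeta$, with the real frame variables as parameters, reduces the complex to $\mathcal C[\psi]$.
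* Alternatively, use $y,\bar y$ and 22 real coordinates along the fibre of $\pi$. The Poincaré lemma along the fibre and the Dolbeault lemma in $y$ leave only the holomorphic functions of $y$, in degree zero.

Therefore the cohomology sheaves are
$$\mathcal H^0(\mathcal A_{y,t},Q_0)=\pi^{-1}\mathcal D,\qquad\mathcal H^i(\mathcal A_{y,t},Q_0)=0\quad(i\ne0). \tag{6.2}$$
Here $\pi^{-1}\mathcal D$ consists of pure spinor operators, locally constant along the fibres.

We shall also use the following observation.

**(R)** *A $Q_0$-closed operator of weight one and degree zero that contains no momenta vanishes if its cohomology class vanishes.*

Such an operator has the form $a_m\partial y^m+a_K\partial t^K$. The $\partial\psi^K$ term of its variation gives $a_K=0$, and the remaining term gives $\partial_Ka_m=0$. So the operator lies in $\pi^{-1}\mathcal D$, and (6.2) applies.

### 6.2. Gluing the patches

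We need isomorphisms between the algebras $\mathcal A_{y,t}$ that act geometrically on fields of weight zero, preserve the degree, $Q_0$ and $T$, and induce (2.3) on cohomology. A change $y\to y'(y)$ at fixed $t$ is implemented by (2.3) itself. It remains to treat $t\to t'(y,t)$ at fixed $y$.

For this we use the chiral de Rham algebra of $M$. It is obtained from $\mathcal A_{y,t}$ by adding fermionic pairs $(\chi_m,\phi^m)$, with $\phi^m\leftrightarrow dy^m$. By [11], every coordinate change lifts to an isomorphism of this algebra. Under it, $(\phi,\psi)$ transform as differentials and $(\chi,s)$ as coordinate vector fields. The free stress tensor and the charge $\mathsf d=\oint(\phi^m\beta_m+\psi^K\omega_K)$ are invariant. These are substitutions with holomorphic coefficients, so they also apply to operators with coefficients in $\mathcal C$.

For our coordinate change,
$$\phi'^m=\phi^m,\qquad\chi'_m=\chi_m+f_m^Ks_K,\qquad f_m^K=(\partial t^K/\partial y^m)_{t'}.$$
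Take the operators that have regular products with all $\phi^m$, which are those not containing $\chi$, and divide by the ideal generated by the $\phi^m$. This construction is the same in both coordinate systems. It yields $\mathcal A_{y,t}$ in one and $\mathcal A_{y,t'}$ in the other, and so identifies them. The required properties follow:

* On the quotient, $\mathsf d$ becomes $Q_0$.
* Since $\beta_m=\mathsf d\chi_m$, we get $\beta'_m=\beta_m+Q_0(f_m^Ks_K)$. Thus the map is the identity on cohomology.
* The stress tensor $\partial\phi^m\chi_m$ of the auxiliary pairs changes by an element of the ideal, and the improvement term depends only on $y$. Thus $T$ is preserved.

Next we check the cocycle condition. The composition $h$ of these maps around a triple overlap fixes the fields of weight zero, commutes with $Q_0$, and is the identity on cohomology. For any momentum $P$, the difference $h(P)-P$ has regular products with all coordinates, so it contains no momenta.

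For $P=s_K$ this difference has degree $-1$, so it vanishes. Then $h$ also fixes $\omega_K=Q_0s_K$. For $P=\beta_m$ it vanishes by (R). Hence $h=1$, and the local algebras form a sheaf $\mathcal A$ with global $Q_0$ and $T$.

A Lorentz generator acts on $M$ as $\xi^m(y)\partial_m+\xi^K(y,t)\partial_K$. Set
$$\hat N_\xi=N_\xi+Q_0(\xi^Ks_K). \tag{6.3}$$
This operator is closed, has class $N_\xi$, and acts correctly on $y$, $t$ and $\psi$. By (R) these properties determine it. So it is globally defined, and the simple pole of $\hat N_\xi\hat N_\eta$ is $\hat N_{[\xi,\eta]}$.

The double pole of $\hat N_\xi\hat N_\eta$ and the triple pole of $T\hat N_\xi$ are closed functions of degree zero. They therefore equal their classes, which are $-3(\xi,\eta)$ and $0$. This proves (a). The ghost number current lifts in the same way.

### 6.3. Global cohomology

Let $\mathcal B\subset\mathcal A$ consist of all operators of negative degree and the $Q_0$-closed operators of degree zero. It is a subalgebra, and by (6.2) both maps in
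$$\mathcal A\ \longleftarrow\ \mathcal B\ \longrightarrow\ \pi^{-1}\mathcal D \tag{6.4}$$
are isomorphisms on local cohomology. They are algebra homomorphisms that respect $\lambda$, $T$ and the Lorentz currents. So the three sheaves have the same hypercohomology. We evaluate it at the two ends.

On the right, $\pi$ is a locally trivial bundle with fibre $\mathbb C^{11}$. Homotopy invariance of sheaf cohomology [14] gives
$$H^\bullet(M_{\mathbb R},\pi^{-1}\mathcal D)=H^\bullet(\mathcal P,\mathcal D).$$

On the left, each weight space of $\mathcal A$ has the standard finite filtration by the numbers and types of oscillators [11]. Its quotients are sheaves of $\mathcal C$-sections of homogeneous holomorphic vector bundles, and their cohomology is computed by $\bar\partial_\zeta$.

Over a small ball in $Z$, each such bundle is pulled back from the Stein fibre. The higher $\bar\partial_\zeta$-cohomology there vanishes by Cartan's theorem B with smooth parameters [15]. A partition of unity on $Z$ commutes with $\bar\partial_\zeta$, so it vanishes globally as well. Thus the hypercohomology of $\mathcal A$ is the $Q_0$-cohomology of its global sections. This proves (b).

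Now tensor with a matter Fock space. The maps (6.4) commute with $Q_1$, because they respect $\lambda$. Using functorial resolutions, we obtain a chain of maps connecting our state space with the Čech complex. Each map is compatible with $Q_1$ and is an isomorphism on the cohomology of the degree-raising differential, which we again call $Q_0$. Truncation preserves both properties.

The cone of each truncated map is thus $Q_0$-acyclic. In a $Q$-closed element of the cone, the component of highest degree is $Q_0$-closed and hence equals $Q_0\chi$ for some $\chi$. Subtracting $Q\chi$ lowers the highest degree. At fixed weight the degree is bounded below, so the process terminates. The cone is therefore $Q$-acyclic, which proves (c). ∎

In particular, the total stress tensor is $Q$-exact for $j=3$, because this holds in the Čech description [9,10]. So the completed model has a $b$ ghost.

### 6.4. The zero mode integral

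The zero mode measure of the completed model is $d^{11}\lambda\,d^{19}t\,d^{19}\psi$. It integrates a function by substituting $\psi^K\to dt^K$ and wedging with $d^{11}\lambda$.

Take the 30-dimensional cycle $\Gamma'$ on which the real frame is arbitrary and $\ell\Lambda^-=\Lambda^{+*}$ in the gauge $n\cdot u^==1$. Forgetting $u^\#$ makes $\Gamma'$ an $\mathbb R^8$-bundle over $\Gamma_n$, with section $u^\#=2n-u^=$. Let $\Phi$ be a Thom form of the $\mathbb R^8$-bundle $Z\to S^8$. By (5.6) it defines a $Q$-closed function of degree 8.

For holomorphic $f(\lambda,\bar\lambda,r)$, the 22-form $d^{11}\lambda\wedge f|_{r\to d\bar\lambda}$ is closed and vanishes on the cutoff boundaries of Sec. 4.2. The Thom isomorphism then gives, up to orientation and normalization,
$$\int_{\Gamma'}d^{11}\lambda\,d^{19}t\,d^{19}\psi\;f\,\Phi=\int_{\Gamma_n}d^{11}\lambda\,d^{11}\bar\lambda\,d^{11}r\;f. \tag{6.5}$$
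Thus the completed model reproduces the measure (4.1)–(4.3).

## 7. Pure spinors and moving frames in D=11

We use the known orbit structure of $\lambda\Gamma^a\lambda=0$ in D=11 (see [16–18]). The solutions with $\lambda\Gamma^{ab}\lambda\ne0$ form one orbit $\mathcal P_{11}$ of $Spin(11,\mathbb C)$, of dimension 23. This bivector spans the null 2-plane $E$ of vectors that annihilate $\lambda$. With respect to $\mathbb C^{11}=E\oplus\mathbb C^7\oplus E^*$, the spinor $\lambda$ is a non-null spinor of $Spin(7)$. Its stabilizer algebra and the tangent space are
$$\mathfrak s=(sl_2\oplus g_2)\ltimes[(\mathbf2,\mathbf7)+(\mathbf1,\mathbf1)],\qquad V=(\mathbf2,\mathbf7)+(\mathbf1,\mathbf7)+2\times(\mathbf1,\mathbf1). \tag{7.1}$$
The measure $d^{23}\lambda$ is the invariant volume form on $\mathcal P_{11}$.

### 7.1. The measure $d^{23}\lambda$

Write $\lambda=\Lambda_qv_q^-$, with $q=1,\dots,16$ and $\Lambda\Lambda=0$ [4]. Real frames give only $9+30<46$ real parameters, so we use complex frames, as Movshev did in [18]. Then $u^=$ can be any nonzero vector of $E$. With $i=1,\dots,9$ and $U^i=\Lambda\gamma^i\Lambda$,
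$$d\lambda=D\Lambda_q\,v_q^--\tfrac12\Omega^{=i}(\Lambda\gamma^i)_q\,v_q^+,\qquad\lambda\Gamma^{ab}\lambda\propto u^{=[a}u^{b]i}U^i.$$
Thus $E$ is spanned by $u^=$ and $U^iu^i$, and $a^i\Lambda\gamma^i=0$ holds exactly when $a\propto U$. The components of $d\lambda$ are therefore the 15 independent $D\Lambda_q$ and the eight combinations of $\Omega^{=i}$ that vanish on $U$. Defining $d^{15}\Lambda$ as in (4.4), we obtain
$$\boxed{\,d^{23}\lambda=f\;d^{15}\Lambda\wedge\epsilon_{ii_1\dots i_8}(\Lambda\gamma^i\Lambda)\,\Omega^{=i_1}\wedge\dots\wedge\Omega^{=i_8}\,} \tag{7.2}$$
with a nonvanishing function $f$.

The form multiplying $f$ is Lorentz invariant and $Spin(9)$ invariant, and its $SO(1,1)$ weight is $14+2-16=0$. Hence $f$ is an invariant function of the pair consisting of $\lambda$ and a line in $E$. These pairs form one orbit, because $SL(2)$ is transitive on the lines in $E$. *So $f$ is a nonzero constant.*

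Since $\epsilon_{ii_1\dots i_8}\gamma^i\propto\gamma_{i_1\dots i_8}$, Eqs. (4.4) and (7.2) have the same form, with bilinears of rank 4 and 8 respectively.

### 7.2. An anomaly-free chiral model

Consider the D=11 analogue of the infinite tension pure spinor string [19]; ambitwistor strings in D=11 were discussed in [20]. It has pairs $(P_a,x^a)$ and $(p_\alpha,\theta^\alpha)$ of weights $(1,0)$, a $\beta\gamma$ system on $\mathcal P_{11}$, and the charge $\oint\lambda d$. Its central charge is $22-64+46=4$.

Let us apply (5.3). On $g_2$ we have $\mathrm{tr}_{\mathbf7}\xi^2=2(\xi,\xi)$, and on $sl_2$ we have $\mathrm{tr}_{\mathbf2}\xi^2=(\xi,\xi)$. By (7.1), $V$ contains three copies of $\mathbf7$ and seven copies of $\mathbf2$. This gives
$$k=-6\ \text{ on } g_2,\qquad k=-7\ \text{ on } sl_2.$$
*Hence the D=11 pure spinor $\beta\gamma$ system has no Lorentz current algebra.*

Additional fermionic pairs of weights $(1,0)$ can remove the mismatch only if $sl_2$ acts on them nontrivially. The unique smallest choice is one doublet, with values in $E$. It gives $k=-6$ on both factors, and it changes the central charge to $4-4=0$.

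To show that this choice suffices, we realize the model as a gauged moving frame system. By Theorem 2.5 of [12], the $\beta\gamma$ system on a simple group has commuting left and right currents of levels $k$ and $-k-2h^\vee$, for any $k$. Take a frame $g\in Spin(11,\mathbb C)$, for which $h^\vee=9$, with levels $-6$ and $-12$. The sum of the two Sugawara tensors has $c=-110+220=110$, and gives $g$ weight zero.

Add the doublet, and gauge $\mathfrak s$, acting on the frame from the right and on the doublet, with 32 pairs of Faddeev–Popov ghosts. The gauge BRST charge is nilpotent exactly when the total level on $\mathfrak s$, including the ghosts, vanishes [12]. All the trace forms involved vanish on the nilradical. On the two simple factors,
$$g_2:\ -12+(8+2\cdot2)=0,\qquad\quad sl_2:\ -12+(4+7)+1=0. \tag{7.3}$$
The brackets are the contributions of the Faddeev–Popov ghosts, and the final $+1$ comes from the doublet.

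Let $\lambda_0$ be the spinor fixed by $\mathfrak s$. The field $\lambda=g\lambda_0$ is pure and gauge invariant, so $Q_{\rm gauge}+\oint\lambda d$ is nilpotent. The ghost Lorentz currents are the left currents, of level $-6$, and
$$c=22-64+110-4-64=0. \tag{7.4}$$

## 8. Discussion and outlook

The pure spinor superstring does admit the formulation without reducible symmetries suggested in [1], provided four fermionic pairs are added. Their role can be read from Sec. 6.1. In [1] the eight real directions of the celestial sphere are counted as four complex ones. The term $\rho^i\mathbb D^{\#i}$ in (5.7) enforces this count, by making the cohomology holomorphic in $\lambda$.

Our equivalence covers states, operator products and the tree-level zero mode integral. We have not constructed the higher genus path integral, and the change of variables does not by itself remove the known difficulties at $\lambda\to0$ [9].

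In D=11 we have established the measure and the cancellation of anomalies, but we have not determined the spectrum or the amplitudes of the chiral model. The plane $E$ that carries the new doublet also underlies the description of D=11 supergravity as a Calabi–Yau twofold [21], which may help in computing its BRST cohomology.
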